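\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem*{Proof}{Proof}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\vs}{\vspace{5mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\MM}{\mathfrak M}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathscr L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bHom}{\overline{\operatorname{Hom}}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\begin{center}
{\Large\sc On the divergence of stationary phase\\ for the Mellin transform.}
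\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Garc\'{\i}a L\'opez, the formal germ at infinity of the Mellin transform of a holonomic module $\M$ is a direct sum of local transforms. We determine the growth classes in which this remains true. The formula holds with convergent germs and $1$-Gevrey coefficients, and in no smaller Carleman class. For the summands attached to $0$ and $\infty$, the exact threshold is $(n/\log n)^n$. In each of the three resulting ranges, we determine what the transform remembers of $\M$.
\end{abstract}

{\bf 1. Introduction.}

A stationary phase formula describes an integral transform near infinity in terms of the singularities of the object being transformed. For the Fourier transform of holonomic $\D$-modules on the line, such a formula holds over formal series and also over $1$-Gevrey series (\cite{Mal2}, \cite{GL1}). For the Mellin transform of F. Loeser and C. Sabbah \cite{LS}, local transforms were introduced by A. Graham-Squire \cite{GS}, and the formal stationary phase formula was proved by R. Garc\'{\i}a L\'opez \cite{GL2}.

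As noted at the end of \cite{GL2}, the analytic classification of difference modules is much finer than the formal one. Y. Shamoto has expressed it through Stokes structures, and has asked how it relates to the Mellin transform (\cite{Sh1}, \cite{Sh2}). In this paper we find exactly how far the formula of \cite{GL2} can be pushed from formal towards convergent series.

Put $\eta=-z\partial_z$, $R=\C[z,z^{-1}]\langle\eta\rangle$, $\theta=\eta^{-1}$ and $K_\theta=\C((\theta))$. Let $\phi$ be the automorphism $\eta\mapsto\eta+1$ of $K_\theta$. A {\it coefficient field} is a field $K$ with $\C(\eta)\subset K\subset K_\theta$ and $\phi(K)=K$. The Mellin transform over $K$ of a holonomic $R$-module $\M$ is the difference module
\[
\MM(\M)_K=K\otimes_{\C[\eta]}\M,\qquad \Phi(f\otimes m)=\phi(f)\otimes zm .
\]
We consider the following classes of series $\sum a_n\theta^n\in K_\theta$, where $0<r\leqslant\infty$:
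\begin{align*}
G&:\ |a_n|^{1/n}=O(n), & G_r&:\ \limsup|a_n/n!|^{1/n}\leqslant 1/r,\\
L&:\ |a_n|^{1/n}=O(n/\log n), & L^\circ&:\ |a_n|^{1/n}=o(n/\log n).
\end{align*}
Thus $G$ is the field of $1$-Gevrey series, and
\[
\C(\{\theta\})\subset L^\circ\subset L\subset G_\infty\subset G_r\subset G\subset K_\theta .
\]
A {\it Carleman class} is a class defined by $|a_n|^{1/n}=O(m_n)$, where $(m_n)$ is any sequence of positive numbers.

Let $S(\M)\subset\C^*$ be the singular set of $\M$. We denote by $\M_\star$ the {\it convergent} germ of $\M$ at $\star\in\C\cup\{\infty\}$. In section 3 we define functors $\MM_K^{(\star,\infty)}$ on convergent germs, which for $K=K_\theta$ are the local Mellin transforms of \cite{GL2}. Our first result is:

{\bf Theorem A: }{\it Let $K$ be a coefficient field and $\M$ a holonomic $R$-module.
\begin{enumerate}
\item If $K\supset G$, the formal stationary phase isomorphism restricts to a functorial isomorphism of difference modules over $K$
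\[
\MM(\M)_K\stackrel{\sim}\longrightarrow\bigoplus_{\star\in S(\M)\cup\{0,\infty\}}\MM_K^{(\star,\infty)}(\M_\star).
\]
\item If $K\supset L$, it restricts to a functorial isomorphism
\[
\MM(\M)_K\stackrel{\sim}\longrightarrow\MM_K^{(0,\infty)}(\M_0)\oplus\MM_K^{\md}(\M)\oplus\MM_K^{(\infty,\infty)}(\M_\infty),
\]
where $\MM_K^{\md}(\M)$ is a $K$-form of the sum of the formal local transforms at the points of $S(\M)$.
\item Both bounds are optimal. Assume $K$ is contained in a Carleman class $\mathcal C$. If $\mathcal C\not\supset G$, there are modules $\M,\M'$ with isomorphic germs at every point of $\C\cup\{\infty\}$ such that $\MM(\M)_K\not\cong\MM(\M')_K$. If $\mathcal C\not\supset L$, then {\rm ii)} fails for some $\M$.
\end{enumerate}}

The second result is a converse: it says which data can be recovered from $\MM(\M)_K$. Call $\M$ {\it negligible} if $S(\M)=\emptyset$ and $\M$ is regular at $0$ and $\infty$. Likewise, a germ at $0$ or $\infty$ is negligible if it is regular. A holonomic analytic module on a subset of $\C^*$, or a germ at $s\in\C^*$, is negligible if it is a vector bundle with connection. In each case, $\bHom$ denotes morphisms in the quotient by the Serre subcategory of negligible objects.

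Let $\M^{\an}$ be the analytic $\D$-module defined by $\M$ on $\C^*$. To a germ $N$ at $0$ or $\infty$ and a rational number $k>0$ we attach in section 2 two connections. The first one, $N^k$, is the part of slope $k$ of $N$, which has Gevrey coefficients of order $1/k$. The second one, $N[k]$, is a convergent connection with slopes in $\{0,k\}$, extracted from the Stokes structure of $N$.

{\bf Theorem B: }{\it For holonomic $R$-modules $\M,\M'$, let $H_K$ be the space of morphisms of difference modules $\MM(\M)_K\to\MM(\M')_K$. There are natural isomorphisms, compatible with composition, as follows.
\begin{enumerate}
\item For $K=G$,
\[
H_K\cong\bigoplus_{s\in\C^*}\bHom(\M_s,\M'_s)\ \oplus\bigoplus_{\star\in\{0,\infty\},\ k>0}\Hom(\M_\star^k,\M_\star'^{\,k}).
\]
\item For $L\subset K\subset G_\infty$,
\[
H_K\cong\bHom(\M^{\an},\M'^{\,\an})\ \oplus\bigoplus_{\star\in\{0,\infty\},\ k>0}\bHom(\M_\star[k],\M'_\star[k]).
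\]
\item For $K\subset L^\circ$, one has $H_K\cong\bHom(\M,\M')$.
\end{enumerate}}

The passage from i) to ii) is gradual. Over $G_r$, the middle summand sees the restrictions of $\M$ to the discs of diameter less than $r$ in the plane of $\log z$ (Proposition \ref{radius}). For each individual $\M$, this determines the values of $r$ for which the stationary phase decomposition is defined over $G_r$ (Corollary \ref{each}).

The growth rates $n!$ and $(n/\log n)^n$ are familiar in the summability theory of difference equations, where they correspond to the levels $1$ and $1^+$ of \'Ecalle and Immink (see \cite{BFI}, \cite{Im}). Our contribution is their relation with the local and global data of $\M$. Theorem A, i) is the Mellin counterpart of the Gevrey formula in \cite{GL1}. The proof is different: we obtain all the local projections as residues of one resolvent, whose Borel transform satisfies a linear differential equation. The terms indexed by $s$ in Theorem B, i) are essentially Malgrange's description of microdifferential modules \cite{Mal2}, in the coordinate $\log z$. The link between quotients by local systems and singularities of Borel transforms is also a theme of \cite{KaS}.

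Throughout, modules are left modules, $\widehat N$ is the formal completion of a germ $N$, and $C$ denotes a constant which may change from line to line.

\vs

{\bf 2. Growth conditions, difference modules and connections.}

The Borel transform of $f=\sum a_n\theta^n$ is $\B f=\sum_{n\geqslant0}a_{n+1}\xi^n/n!$. The kernel of $\B$ is $\C[\eta]$, and $f$ is rational if and only if $\B f$ is an exponential polynomial. We have
\begin{equation}\label{borel}
\B(\eta f)=\partial_\xi\B f,\qquad \B(\phi f)=e^{-\xi}\B f,
\end{equation}
and $\B$ takes products in $\theta\C[[\theta]]$ to convolutions. A series $f$ is in $G_r$ if and only if $\B f$ converges for $|\xi|<r$.

\begin{Lemma}\label{fields}
A series $f$ is in $L$ (resp. $L^\circ$) if and only if $\B f$ is entire and is $O(\exp(e^{A|\xi|}))$ for some (resp. every) $A>0$. The classes $G$, $G_r$ and $L$ are coefficient fields.
\end{Lemma}
\begin{Proof}
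If $\B f$ satisfies this bound, Cauchy's inequality on $|\xi|=(\log n)/A$ gives $|a_{n+1}|/n!\leqslant C(eA/\log n)^n$. Conversely, assume $|a_{n+1}|/n!\leqslant C(A/\log(n+2))^n$ and let $|\xi|=\rho$. The terms of $\B f$ with $n\geqslant e^{2A\rho}$ add up to at most $2C$. Each of the others is at most $C(1+2A\rho)^{e^{2A\rho}}$. So $\B f=O(\exp(e^{3A\rho}))$.

Stability under $\eta^{\pm1}$ and $\phi^{\pm1}$ now follows from (\ref{borel}). The class $G_r$ is a field because Neumann series for convolution converge on the whole disc, and $G=\bigcup_r G_r$. For $L$, put $w_n=(n/\log(n+2))^n$. Since $w_n^{1/n}$ increases, $w_{n_1}\cdots w_{n_j}\leqslant w_{n_1+\dots+n_j}$. As $n$ has $2^{n-1}$ compositions, $L$ is stable under products and inverses. $\Box$
\end{Proof}

The ring $R$ acts on any difference module, with $z$ acting as $\Phi$. In particular it acts on $(K_\theta,\phi)$.

\begin{Lemma}\label{gap}
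Let $y\in G_\infty$ be annihilated by a non-zero $P\in R$. Then $y\in L$. If moreover $y\in L^\circ$, or if $P$ is regular at $0$ and $\infty$, then $y\in\C(\eta)$.
\end{Lemma}
\begin{Proof}
By (\ref{borel}), $h=\B y$ is an entire solution of $P$ in the coordinate $z=e^{-\xi}$. Translation by $2\pi i$ acts on the finite dimensional space of such solutions. Its Jordan decomposition gives a finite sum
\[
h(\xi)=\sum_{\alpha,j}e^{\alpha\xi}\xi^j\,h_{\alpha j}(e^{-\xi}),\qquad h_{\alpha j}\in\OO(\C^*),
\]
where each $h_{\alpha j}(e^{-\xi})$ is a combination of translates of $h$ with exponential polynomials as coefficients. So $h_{\alpha j}$ is annihilated by a non-zero element of $R$. By Gronwall's lemma it is $O(\exp(|z|^C+|z|^{-C}))$, and Lemma \ref{fields} gives $y\in L$.

For the second assertion we must show that $h_{\alpha j}=\sum c_nz^n$ is a Laurent polynomial. If $P$ is regular at $0$ and $\infty$, this follows from moderate growth. If $y\in L^\circ$, then $h_{\alpha j}=O(\exp(|z|^\varepsilon+|z|^{-\varepsilon}))$ for all $\varepsilon>0$, so $c_n=O(|n|!^{-A})$ for all $A$. The $c_n$ satisfy a linear recurrence with polynomial coefficients, say of order $m$. Solving it backwards, we see that $\gamma_n=\max_{0\leqslant i\leqslant m}|c_{n+i}|$ satisfies $\gamma_n\leqslant n^C\gamma_{n+1}$ for large $n$. Hence $\gamma_n\leqslant l!^{\,C}\gamma_l$ for all $l>n$, and $\gamma_n=0$. The same argument applies as $n\to-\infty$. $\Box$
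\end{Proof}

A {\it $K$-form} of a $K_\theta$-vector space is the $K$-span of a basis. A linear map is {\it defined over $K$} if it respects the given $K$-forms. If $V$ is a difference module over $\C(\eta)$, we write $V_K=K\otimes V$ and $\widehat V=K_\theta\otimes V$. For the slopes of difference modules we refer to \cite[\S2]{GL2}.

\begin{Corollary}\label{rigid}
Let $V,V'$ be difference modules over $\C(\eta)$ and let $f:\widehat V\to\widehat V'$ be a morphism defined over $G_\infty$. Then $f$ is defined over $L$. It is defined over $\C(\eta)$ if its matrix in bases of $V,V'$ has entries in $L^\circ$, or if $\widehat V$ and $\widehat V'$ are pure of the same slope.
\end{Corollary}
\begin{Proof}
Put $W=\Hom_{\C(\eta)}(V,V')$. Since $f\in\widehat W$ is fixed by $\Phi$, the map $W^*\to K_\theta$, $\lambda\mapsto\lambda(f)$, is $R$-linear. So $\lambda(f)$ is annihilated by the minimal operator $P=\sum_{i=0}^mp_i(\eta)z^i$ of $\lambda$, which we take with polynomial coefficients. In the last case $\widehat W$ is pure of slope zero. Then $\deg p_0=\deg p_m=\max_i\deg p_i$, which is Fuchs' condition at $0$ and $\infty$. Now apply Lemma \ref{gap}. $\Box$
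\end{Proof}

{\it Formal local Mellin transforms:} Put $x_s=z-s$ for $s\in\C$ and $x_\infty=z^{-1}$. A germ at $s\in\C^*$ is a holonomic $\C\{x_s\}\langle\eta\rangle$-module. A germ at $\star\in\{0,\infty\}$ is a connection, that is, a $\C(\{x_\star\})\langle\eta\rangle$-module of finite dimension over $\C(\{x_\star\})$.

Let $\widehat\E_\star$ be the ring of series
\[
Q=\sum_{n\geqslant n_0}\theta^ng_n(z),\qquad g_n\in\C[[x_\star]],
\]
with the product determined by $[\eta,g]=-zg'$. For $\star\in\{0,\infty\}$ we also invert $z$. For $s\in\C^*$ this is the usual ring of formal microdifferential operators. It is flat over differential operators, and $\widehat\E_s\otimes N=0$ if and only if $N$ is negligible (see \cite{Bj}).

The formal local Mellin transform of a germ $N$ at $\star$ is $\MM^{(\star,\infty)}(N)=\widehat\E_\star\otimes N$, where $\Phi$ is left multiplication by $z$.\footnote{We use this normalization of $\Phi$ at all points, including $\infty$. At $0$ and $\infty$, the construction in \cite{GL2} starts from a lattice in $N$ and inverts $z$ afterwards, which gives the same result.}

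\begin{Theorem}[{\cite[Theorem 4 and Corollary 2]{GL2}}]\label{formal}
The maps $m\mapsto1\otimes m$ induce an isomorphism of difference modules
\[
\Xi:\MM(\M)_{K_\theta}\longrightarrow\bigoplus_{\star\in S(\M)\cup\{0,\infty\}}\MM^{(\star,\infty)}(\M_\star).
\]
For $\star\in\{0,\infty\}$, the dimension of $\MM^{(\star,\infty)}(N)$ is the irregularity of $N$.
\end{Theorem}

From now on we put $V=\MM(\M)_{\C(\eta)}$ and write this decomposition as $\widehat V=\bigoplus\widehat V_\star$. The projectors are denoted $\pi_\star$. We set $\pi_{\md}=\sum_{s\in\C^*}\pi_s$ and $\widehat V_{\md}=\pi_{\md}\widehat V$. Primes refer to a second module $\M'$.

By the division theorem \cite[Theorem 2]{GL2}, $\widehat V_\star$ has a $\C[[\theta]]$-lattice $\Lambda$ such that the $\theta^j\Lambda$ are stable under $\C[[x_\star]]$ and $x_\star^m\theta^j\Lambda\subset\theta^{j+1}\Lambda$ for some $m$ and all $j$. Thus $\widehat\E_\star$ acts through $\theta$-adically convergent series. Since $x_\star^{-1}\in\C[[x_{\star'}]]$ for $\star\neq\star'$, we have $\widehat V_\star=\{v\in\widehat V\mid x_\star^nv\to0\}$. It follows that every morphism $f:\widehat V\to\widehat V'$ is a direct sum of $\widehat\E_\star$-linear maps $f_\star:\widehat V_\star\to\widehat V'_\star$.

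The next lemma is well known (compare \cite{LS}).

\begin{Lemma}\label{rational}
$\Hom(V,V')=\bHom(\M,\M')$.
\end{Lemma}
\begin{Proof}
The functor $\M\mapsto V$ is exact. By Theorem \ref{formal} it kills exactly the negligible modules, so it is faithful on the quotient category. Given $f:V\to V'$, let $\mathbb N\subset\M\oplus\M'$ be the inverse image of its graph. The projection $\mathbb N\to\M$ has negligible kernel and cokernel, and $\M\leftarrow\mathbb N\to\M'$ induces $f$. $\Box$
\end{Proof}

{\it Stokes structures:} The involution $(z,\eta)\mapsto(z^{-1},-\eta)$ exchanges $0$ and $\infty$ and preserves our growth classes, so we only discuss a connection $N$ at $0$. We use the following classical facts (\cite[Chapitre IV]{Mal3}, \cite{LR}).

\begin{enumerate}
\item Let $\LL$ be the local system of horizontal sections of $N$ on the circle of directions. On the arcs $I_\alpha$ of a fine enough cyclic covering there are splittings $\LL=\bigoplus_q\LL_q^\alpha$. Here $q$ runs over polynomials without constant term in a root of $z^{-1}$, and $\deg q$ is the degree in $z^{-1}$. Each splitting comes from an isomorphism of $N$ with its formal model on a sector, asymptotic to the formal isomorphism. Sections of $\LL^\alpha_q$ have size $e^q$, up to powers of $z$.

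Say that $e^q$ {\it decays} in a direction if the leading term of $q$ has negative real part there. A change of splitting has a non-zero component $\LL^\alpha_q\to\LL^\beta_{q'}$ only if $q'=q$ or $e^{q'-q}$ decays on $I_\alpha\cap I_\beta$. The resulting filtered local systems (Stokes structures) form a category equivalent to that of connections, and passing to the graded object corresponds to formal completion.

\item (Ramis--Sibuya) Let $F_k$ be the field of series $\sum b_jz^j\in\C((z))$ with $|b_j|^{1/j}=O(j^{1/k})$. Call a function on a sector {\it $k$-flat} if it is $O(\exp(-c|z|^{-k}))$ for some $c>0$. Functions $h_\alpha$ of moderate growth on sectors covering a punctured disc, with $k$-flat differences, have a common asymptotic expansion in $F_k$. On subsectors, the remainder of order $J\geqslant1$ is at most $C^JJ^{J/k}|z|^J$.

\item (Birkhoff) Taking the germ at $0$ is an equivalence from algebraic connections on $\C^*$ which are regular at $\infty$ to connections at $0$.
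\end{enumerate}

Let $\widehat N=\bigoplus_{k\geqslant0}\widehat N^k$ be the decomposition by slopes, with projectors $p_k$. For $k>0$, the projectors of $\LL$ onto $\bigoplus_{\deg q=k}\LL_q^\alpha$ are asymptotic to $p_k$. Their differences only involve pairs $q,q'$ of which exactly one has degree $k$, so they are $k$-flat. Hence $p_k$ has entries in $F_k$, a fact which goes back to Ramis \cite{Ra}.

\begin{Definition}\label{Nk}
Let $k>0$. We put $N^k=p_k(F_k\otimes N)$. It is a connection over $F_k$ with completion $\widehat N^k$.

In a given direction, let $\mathscr F^-$ be the sum of the $\LL_q^\alpha$ such that $\deg q>k$ and $e^q$ decays. Put $\mathscr F=\mathscr F^-\oplus\bigoplus_{\deg q\leqslant k}\LL_q^\alpha$. These subsheaves do not depend on $\alpha$, and $\LL'=\mathscr F/\mathscr F^-$ is a local system, isomorphic on $I_\alpha$ to $\bigoplus_{\deg q\leqslant k}\LL_q^\alpha$. Give the summand $\LL_q^\alpha$ the index $\bar q$, where $\bar q=q$ if $\deg q=k$ and $\bar q=0$ otherwise. If $e^{q'-q}$ decays, then either $\bar q'=\bar q$ or $e^{\bar q'-\bar q}$ decays. So we obtain a Stokes structure on $\LL'$, and we denote by $N[k]$ the corresponding connection.
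\end{Definition}

Both constructions are functorial. The slopes of $N[k]$ lie in $\{0,k\}$, and its formal part of slope $k$ is canonically $\widehat N^k$.

\vs

{\bf 3. Local Mellin transforms of convergent germs.}

\begin{Definition}
Let $K$ be a coefficient field and $N$ a germ at $\star$. We denote by $\MM_K^{(\star,\infty)}(N)$ the $K$-span of $1\otimes N$ in $\MM^{(\star,\infty)}(N)$. We denote by $\MM_K^{\md}(\M)$ the $K$-span of $\pi_{\md}(V)$.
\end{Definition}

These spaces are functorial and stable under $\Phi^{\pm1}$. It is not yet clear that they are $K$-forms, or even that they have finite dimension over $K$.

We will also need rings of convergent operators. Put $z=e^{-t}$, so that $\eta=\partial_t$. We write $\widehat\E_t$ and $f_t$ for $\widehat\E_s$ and $f_s$ when $s=e^{-t}$. For a compact convex set $\Delta$ in the $t$-plane, let $\OO(\Delta)$ be the ring of functions holomorphic near $\Delta$, and put $\D(\Delta)=\OO(\Delta)\langle\eta\rangle$.

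\begin{Definition}
We denote by $\E(\Delta)$ the set of operators $Q=\sum_{n\geqslant n_0}\theta^ng_n(t)$, with $g_n\in\OO(\Delta)$, whose {\it kernel}
\[
k_Q(t,t')=\sum_{n\geqslant0}g_{n+1}(t')\frac{(t-t')^n}{n!}
\]
is the expansion along the diagonal of a function holomorphic near $\Delta\times\Delta$.
\end{Definition}

Operators of negative order compose as Volterra operators:
\[
k_{QQ'}(t,t')=\int_{t'}^tk_Q(t,\tau)k_{Q'}(\tau,t')\,d\tau .
\]
A differential operator acts on kernels through the variable $t$ when it multiplies on the left, and by its adjoint in $t'$ when it multiplies on the right. So $\E(\Delta)$ is a subring of $\widehat\E_t$ for each $t\in\Delta$, and we have an exact sequence of $\D(\Delta)$-bimodules
\begin{equation}\label{kernels}
0\longrightarrow\D(\Delta)\longrightarrow\E(\Delta)\longrightarrow\OO(\Delta\times\Delta)\longrightarrow0 .
\end{equation}
The kernel of $f\in K_\theta$ is $\B f(t-t')$. Hence $G_r\subset\E(\Delta)$ if $\Delta$ has diameter less than $r$. For $\Delta=\{t\}$ and $s=e^{-t}$ we get the usual ring $\E_s\supset G$ of convergent microdifferential operators.

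We now come to the main estimate. Fix $v\in V$ and a linear form $\lambda:V\to\C(\eta)$, which we extend linearly to $\widehat V$. For $\zeta\in\C^*\smallsetminus S(\M)$, the $\theta$-adically convergent series
\begin{equation}\label{res}
w(\zeta)=\sum_{a\in S(\M)\cup\{0\}}\ \sum_{j\geqslant0}\frac{(\Phi-a)^j\pi_av}{(\zeta-a)^{j+1}}\ -\ \sum_{j\geqslant0}\zeta^j\Phi^{-j-1}\pi_\infty v
\end{equation}
satisfies $(\zeta-\Phi)w(\zeta)=v$. Put
\[
y(\zeta)=\lambda(w(\zeta))=\sum_{n\geqslant n_0}y_n(\zeta)\theta^n .
\]
Each $y_n$ is a rational function with poles in $S(\M)\cup\{0,\infty\}$.

\begin{Lemma}\label{estimate}
\begin{enumerate}
\item On every small enough circle centered at $s\in S(\M)$, there is a bound $|y_n|\leqslant C^nn!$ for $n\geqslant1$.
\item There are constants $c,C$ such that $S(\M)\subset\{e^{-c}<|z|<e^c\}$ and, for all $\rho>0$ and $n\geqslant0$,
\[
|y_{n+1}(\zeta)|\leqslant n!\,\rho^{-n}\exp(e^{C(\rho+1)})\qquad\text{when }|\zeta|=e^{\pm(\rho+c)}.
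\]
\end{enumerate}
\end{Lemma}
\begin{Proof}
The maps $\lambda_j=\phi^{-j}\circ\lambda\circ\Phi^j$ are $\C(\eta)$-linear forms on $V$. So there is a non-trivial relation $\sum_{j=0}^mq_j(\eta)\lambda_j=0$ with $q_j\in\C[\eta]$. Since $\Phi^jw=\zeta^jw-\sum_{i<j}\zeta^{j-1-i}\Phi^iv$, evaluating this relation on $w$ gives
\[
\sum_jq_j(\eta)\,\zeta^j\phi^{-j}(y)\in\C(\eta)[\zeta].
\]
Put $h=\B y$. By (\ref{borel}), the Borel transform of the left hand side is $\sum_jq_j(\partial_\xi)\big((\zeta e^\xi)^jh\big)$. With $d=\max_j\deg q_j$, we obtain an equation
\begin{equation}\label{ode}
\sum_{i=0}^d\sigma_i(\zeta e^\xi)\,\partial_\xi^ih=b(\zeta,\xi).
\end{equation}
Here the $\sigma_i$ are polynomials, $\sigma_d\neq0$, and $b$ is a polynomial in $\zeta$ whose coefficients are exponential polynomials in $\xi$. The initial values of $h$ at $\xi=0$ are $y_1(\zeta),\dots,y_d(\zeta)$.

Let $\zeta$ run over a small circle around $s$. Then $\sigma_d(\zeta e^\xi)\neq0$ for $\xi$ in a fixed disc around $0$. On this disc $h$ is holomorphic and bounded uniformly in $\zeta$, which proves i).

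For ii), choose $c$ so that $S(\M)$ and the non-zero roots of $\sigma_d$ lie in $\{e^{-c}<|z|<e^c\}$. If $|\zeta|=e^{\pm(\rho+c)}$ and $|\xi|\leqslant\rho$, then $c\leqslant\big|\log|\zeta e^\xi|\big|\leqslant c+2\rho$. Hence (\ref{ode}) has no singular point in $|\xi|\leqslant\rho$. There, the quotients $\sigma_i/\sigma_d$ and $b/\sigma_d$ and the initial values are bounded by $e^{C(\rho+1)}$. Gronwall's lemma gives $|h|\leqslant\exp(e^{C(\rho+1)})$ with a larger $C$, and we conclude by Cauchy's inequality. $\Box$
\end{Proof}

\begin{Proposition}\label{action}
\begin{enumerate}
\item For $s\in S(\M)$ we have $\E_s\cdot\pi_s(V)\subset V_G$. In particular, the image of $\M_s$ in $\widehat V_s$ is contained in $V_G$.
\item For $\star\in\{0,\infty\}$, the image of $\M_\star$ in $\widehat V_\star$ is contained in $V_L$.
\item Let $Q=\sum_{n\geqslant n_0}\theta^ng_n(z)$ with $g_n\in\OO(\C^*)$. Assume that $\sum g_{n+1}(z)\xi^n/n!$ is holomorphic on $\C^*\times\{|\xi|<r\}$. Then $Q\cdot\pi_{\md}(V)\subset V_{G_r}$.
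\end{enumerate}
\end{Proposition}
\begin{Proof}
A vector of $\widehat V$ lies in $V_K$ if and only if every $\lambda\in V^*$ sends it into $K$. For $Q=\sum\theta^ng_n(z)$, put $Q(\zeta)=\sum g_n(\zeta)\theta^n$. From (\ref{res}) we get
\begin{equation}\label{residue}
\lambda(Q\,\pi_\star v)=\operatorname{Res}_{\zeta=\star}Q(\zeta)\,y(\zeta)\,d\zeta .
\end{equation}
On the right the product is commutative and the residue is taken coefficientwise. The formula is valid when $g_n\in\C[[x_\star]]$ if $\star\neq\infty$, and when $g_n\in z^{-1}\C[[z^{-1}]]$ if $\star=\infty$.

For i), compute the residue on a small circle around $s$. There both factors satisfy uniform $1$-Gevrey estimates, and so does their product.

For ii), note that $\M_0$ is spanned by elements $gm$ with $m\in\M$ and $g\in\C\{z\}$. The same holds for $\M_\infty$ with $g\in z^{-1}\C\{z^{-1}\}$. Take $Q=g$ and integrate over $|\zeta|=e^{\mp(\rho+c)}$, with $\rho$ large. The coefficient of $\theta^{n+1}$ in (\ref{residue}) is $O\big(n!\rho^{-n}\exp(e^{C(\rho+1)})\big)$, uniformly in $n$ and $\rho$. Choosing $\rho+1=(\log n)/C$, we see that (\ref{residue}) lies in $L$.

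For iii), let $\rho<r$. The sum of the residues at the points of $S(\M)$ is the difference of the integrals over the two circles $|\zeta|=e^{\pm(\rho+c)}$, divided by $2\pi i$. On these circles the coefficients of both factors are $O(n!\rho^{-n})$. So the coefficients of the product are $O(n^Cn!\rho^{-n})$. $\Box$
\end{Proof}

\begin{Corollary}\label{forms}
If $K\supset G$, then $V_K=\bigoplus_\star\MM_K^{(\star,\infty)}(\M_\star)$. If $K\supset L$, then
\[
V_K=\MM_K^{(0,\infty)}(\M_0)\oplus\MM_K^{\md}(\M)\oplus\MM_K^{(\infty,\infty)}(\M_\infty).
\]
In both cases each summand is a $K$-form of the corresponding summand of $\widehat V$.
\end{Corollary}
\begin{Proof}
The inclusions $\subset$ follow from the definition of $\Xi$. The opposite inclusions follow from Proposition \ref{action}, i) and ii), and from $\pi_{\md}=1-\pi_0-\pi_\infty$. Since $V_K$ is a $K$-form of $\widehat V$, the last assertion follows. $\Box$
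\end{Proof}

\begin{Remark}
Every convergent germ $N$ is the germ of a holonomic $R$-module. To see this, extend $N$ to the projective line with just one further singular point, which is regular, and apply GAGA. So $\MM_K^{(\star,\infty)}(N)$ is a $K$-form of $\MM^{(\star,\infty)}(N)$ for all $N$ if $K\supset G$, and already if $K\supset L$ when $\star\in\{0,\infty\}$.
\end{Remark}

\vs

{\bf 4. Morphisms between local Mellin transforms.}

{\it Points of $\C^*$:} Let $\Delta$ be compact and convex. By Cartan's theorems, holonomic modules defined near $\Delta$ are the same as finitely generated torsion $\D(\Delta)$-modules. They have finite length, and the negligible ones are the modules $\OO(\Delta)^n$. We put
\[
\M(\Delta)=\D(\Delta)\otimes_R\M,\qquad \Pi N=\E(\Delta)\otimes_{\D(\Delta)}N .
\]
When $\Delta$ is a point, the following lemma is essentially in \cite{Mal2} and \cite{KK}. The realization of a quotient category by modules on which $\partial_t$ is invertible is also familiar from \cite{KoS}.

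\begin{Lemma}\label{Pi}
Let $N,N_1$ be holonomic $\D(\Delta)$-modules.
\begin{enumerate}
\item The map $N\to\Pi N$ has negligible kernel and cokernel.
\item The map $\Pi N\to\prod_{t\in\Delta}\widehat\E_t\otimes N$ is injective.
\item $\bHom(N_1,N)=\Hom_{\D(\Delta)}(N_1,\Pi N)$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
i) The functor $\Pi$ is right exact, and $N$ is the cokernel of a map between finite sums of modules $\D(\Delta)/\D(\Delta)P$ with $P\neq0$. So we may assume that $N$ is one such module. By (\ref{kernels}) and the snake lemma, we must study the kernel and cokernel of the adjoint $P^*$, acting on $\OO(\Delta\times\Delta)$ in the second variable.

Let $U$ be a small convex open neighborhood of $\Delta$. By the index theorem \cite{Mal1}, the kernel $A_U$ and the cokernel $B_U$ of $P^*$ on $\OO(U)$ have finite dimension, bounded independently of $U$. So the kernel and the image are topological direct summands of $\OO(U)$. Viewing $\OO(U\times U)$ as the space of holomorphic maps $U\to\OO(U)$, we find that $P^*$ has kernel $\OO(U)\otimes A_U$ and cokernel $\OO(U)\otimes B_U$ on it. Passing to the limit over $U$ gives i).

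ii) By i), $\Pi N$ is holonomic and $\widehat\E_t\otimes N\to\widehat\E_t\otimes_{\D(\Delta)}\Pi N$ is an isomorphism. Its inverse is the linear extension of $\Pi N\to\widehat\E_t\otimes N$. By flatness, the kernel $N'$ of the map in ii) therefore satisfies $\widehat\E_t\otimes N'=0$ for all $t$, so it is negligible. Since $\eta$ is injective on $\Pi N$, we get $N'=0$.

iii) We have $\OO(\Delta)=\D(\Delta)/\D(\Delta)\eta$, and $\eta$ is bijective on $\Pi N$. So $\Hom(N',\Pi N)=\operatorname{Ext}^1(N',\Pi N)=0$ for all negligible $N'$. This implies $\Hom(N_1,\Pi N)=\bHom(N_1,\Pi N)$, and we conclude by i). $\Box$
\end{Proof}

\begin{Proposition}\label{point}
For $s\in\C^*$,
\[
\Hom\big(\MM_G^{(s,\infty)}(\M_s),\MM_G^{(s,\infty)}(\M'_s)\big)=\bHom(\M_s,\M'_s).
\]
\end{Proposition}
\begin{Proof}
By Lemma \ref{Pi}, ii), $\Pi\M_s=\E_s\otimes\M_s$ embeds in $\widehat V_s$. Its image contains $\MM_G^{(s,\infty)}(\M_s)$ because $G\subset\E_s$. It is contained in $V_G\cap\widehat V_s=\MM_G^{(s,\infty)}(\M_s)$ by Proposition \ref{action}, i). Formal morphisms are $\widehat\E_s$-linear, so the morphisms of difference modules $\Pi\M_s\to\Pi\M'_s$ are exactly the $\E_s$-linear maps. Now apply Lemma \ref{Pi}, iii). $\Box$
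\end{Proof}

We say that a morphism $f:\widehat V_{\md}\to\widehat V'_{\md}$ is {\it realized on $\Delta$} if some element of $\bHom(\M(\Delta),\M'(\Delta))$ induces $f_t$ for all $t\in\Delta$. Such an element is unique, by Lemma \ref{Pi}.

\begin{Proposition}\label{radius}
Let $0<r\leqslant\infty$. A morphism $f:\widehat V_{\md}\to\widehat V'_{\md}$ is defined over $G_r$ if and only if it is realized on every closed disc of diameter less than $r$.
\end{Proposition}
\begin{Proof}
Assume that $f$ is defined over $G_r$, and let $\Delta$ be such a disc. Since $G_r\subset\E(\Delta)$, the morphism $f\pi_{\md}$ gives an $R$-linear map
\[
\M\longrightarrow G_r\otimes_{\C[\eta]}\M'\longrightarrow\E(\Delta)\otimes_R\M'=\Pi\M'(\Delta).
\]
By Lemma \ref{Pi}, iii), this map realizes $f$ on $\Delta$.

For the converse, note that neither condition changes if we modify $\M'$ by negligible modules. By Lemma \ref{rational} and the cyclic vector lemma, we may assume $\M'=R/RP$. Let $e$ be the class of $1$. Fix $m\in\M$ and put $u=f\pi_{\md}(1\otimes m)$. We must show that $u\in V'_{G_r}$. After multiplying $u$ by a power of $\theta$, we may assume that each component $u_t\in\widehat\E_t/\widehat\E_tP$ has a representative of negative order. We will glue local representatives of $u$ into a global one.

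For each closed disc $\Delta$ of diameter less than $r$, Lemma \ref{Pi}, iii) gives $Q_\Delta\in\E(\Delta)$ which represents $u_t$ for all $t\in\Delta$. If $Q_\Delta$ has non-negative order, its principal symbol is divisible by that of $P$ at every point of $\Delta$. We can then lower its order by subtracting an element of $\E(\Delta)P$. So we may take all $Q_\Delta$ of negative order. We also choose them compatibly with translation by $2\pi i$.

If $\Delta$ meets $\Delta'$, Lemma \ref{Pi}, ii) gives
\[
Q_\Delta-Q_{\Delta'}=T_{\Delta\Delta'}P,\qquad T_{\Delta\Delta'}\in\E(\Delta\cap\Delta').
\]
The operator $T_{\Delta\Delta'}$ is unique and has negative order. The interiors of the sets $\Delta\times\Delta$ cover $W=\{(t,t')\mid|t-t'|<r\}$, and the kernels of the $T_{\Delta\Delta'}$ form a cocycle for this covering. The cocycle is invariant under the diagonal action of $2\pi i\mathbb Z$, so it defines an $\OO$-torsor on
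\[
W/2\pi i\mathbb Z\cong\C^*\times\{|\xi|<r\}.
\]
This manifold is Stein, so the torsor is trivial. Hence there are operators $T_\Delta$ of negative order, compatible with translation and with kernels holomorphic in the interior of $\Delta\times\Delta$, such that $T_{\Delta\Delta'}=T_\Delta-T_{\Delta'}$.

The operators $Q_\Delta-T_\Delta P$ glue to an operator $Q$ of finite order, invariant under translation by $2\pi i$, whose kernel is holomorphic on $W$. We have $u=Q\,\pi_{\md}(1\otimes e)$, which lies in $V'_{G_r}$ by Proposition \ref{action}, iii). $\Box$
\end{Proof}

\begin{Proposition}\label{entire}
$\Hom\big(\MM^{\md}_{G_\infty}(\M),\MM^{\md}_{G_\infty}(\M')\big)=\bHom(\M^{\an},\M'^{\,\an})$.
\end{Proposition}
\begin{Proof}
The functors $\widehat\E_s\otimes-$ are exact, and together they kill exactly the negligible modules. So the right hand side embeds in $\Hom(\widehat V_{\md},\widehat V'_{\md})$. Its elements are realized on all discs, hence defined over $G_\infty$.

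Conversely, let $f$ be defined over $G_\infty$. For a closed disc $\Delta$, let $f_\Delta:\M(\Delta)\to\Pi\M'(\Delta)$ realize $f$, and put
\[
N_\Delta=\{(m,m')\in\M(\Delta)\oplus\M'(\Delta)\mid f_t(1\otimes m)=1\otimes m'\ \text{ for all }t\in\Delta\}.
\]
By Lemma \ref{Pi}, ii), the condition means $f_\Delta(m)=1\otimes m'$. By Lemma \ref{Pi}, i), the projection $N_\Delta\to\M(\Delta)$ then has negligible kernel and cokernel.

As the disc $\Delta'\supset\Delta$ grows, the submodules $\OO(\Delta)N_{\Delta'}$ decrease. They become constant because the length is finite. Their limits define a holonomic submodule of the pull-back of $\M^{\an}\oplus\M'^{\,\an}$ to the $t$-plane. It is invariant under translation by $2\pi i$, so it descends to a module $\mathcal N$ on $\C^*$. The projection $\mathcal N\to\M^{\an}$ has negligible kernel and cokernel, and $\M^{\an}\leftarrow\mathcal N\to\M'^{\,\an}$ induces $f$. $\Box$
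\end{Proof}

{\it The points $0$ and $\infty$:} By symmetry, it is enough to treat connections $N,N'$ at $0$. Let $p$ be the projection of $\widehat N$ onto $\widehat N^{>0}=\bigoplus_{k>0}\widehat N^k$. The first half of the next lemma is the point of view of \cite{Ari} and \cite{GS}.

\begin{Lemma}\label{gevrey}
The map $1\otimes v\mapsto pv$ identifies $\MM^{(0,\infty)}(N)$ with $\widehat N^{>0}$, and the $\theta$-adic topology with the $z$-adic one. Each $\widehat N^k$ is a pure difference module, whose slope depends only on $k$. Under this identification,
\[
\MM_G^{(0,\infty)}(N)=\bigoplus_{k>0}N^k .
\]
\end{Lemma}
\begin{Proof}
Let $e$ be a cyclic vector of $N^k$ and $d$ the rank. Then $\eta^de=\sum_{i<d}a_i\eta^ie$ with $a_i\in F_k$ and $\operatorname{ord}_za_i\geqslant-(d-i)k$, with equality for $i=0$. Give the monomial $z^j\eta^ie$ ($j\in\mathbb Z$, $0\leqslant i<d$) the weight $j/k-i$. Let $\Lambda_\nu\subset\widehat N^k$ be the space of series of monomials of weight $\geqslant\nu$.

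Write $\eta=H-J$, where $H$ is the $\C((z))$-linear map with $H(\eta^ie)=\eta^{i+1}e$ for $i<d$, and $J$ multiplies $z^j\eta^ie$ by $j$. The conditions on the $a_i$ give $H\Lambda_{\nu+1}=\Lambda_\nu$. So $\eta:\Lambda_{\nu+1}\to\Lambda_\nu$ is bijective, with inverse
\begin{equation}\label{theta}
\theta=\sum_{l\geqslant0}(H^{-1}J)^lH^{-1}.
\end{equation}
We also have $z\Lambda_\nu=\Lambda_{\nu+1/k}$. Hence the two topologies agree, $\widehat N^k$ is an $\widehat\E_0$-module, and it is pure of a slope determined by $k$.

Let $U$ be the span of the $kd$ monomials with weight in $[0,1)$. Let $\varpi:\Lambda_0\to U$ be the projection and $T=\eta(1-\varpi)$. Every $w\in\Lambda_0$ has a unique expansion in powers of $\theta$ with coefficients in $U$, namely
\begin{equation}\label{expansion}
w=\sum_{n\geqslant0}\theta^n\,\varpi T^nw .
\end{equation}
So $\dim_{K_\theta}\widehat N^{>0}$ is the irregularity of $N$. By Theorem \ref{formal}, the surjection $\widehat\E_0\otimes N\to\widehat N^{>0}$ induced by $p$ is bijective.

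We show next that $N^k=G\otimes U$. For $\nu\geqslant0$ put $\omega_\rho(\nu)=\rho^\nu/\Gamma(\nu+1)$, so that $\omega_\rho(\nu+\mu)\leqslant\omega_\rho(\nu)\omega_\rho(\mu)$. Let $\|\cdot\|_\rho$ be the $\ell^1$-norm on $\Lambda_0$ for which a monomial of weight $\nu$ has norm $\omega_\rho(\nu)$. An element of $\Lambda_0$ is in $N^k$ if and only if its norm is finite for some $\rho>0$. The entries of $H^{\pm1}$ are in $F_k$. So there is a constant $C$ such that, for all small $\rho$ and all monomials $m$ of weight $\nu\geqslant0$,
\[
\|H^{-1}m\|_\rho\leqslant\frac{C\rho}{\nu+1}\|m\|_\rho,\qquad
\|Jm\|_\rho\leqslant C(\nu+1)\|m\|_\rho,
\]
and also $\|Hm\|_\rho\leqslant C\nu\rho^{-1}\|m\|_\rho$ if $\nu\geqslant1$.

The first two bounds give $\|H^{-1}J\|_\rho\leqslant C\rho$. By (\ref{theta}), for small $\rho$ the map $\theta:\Lambda_\nu\to\Lambda_{\nu+1}$ has norm at most $C\rho/(\nu+1)$. Thus $\|\theta^n\|_\rho\leqslant(C\rho)^n/n!$ on $\Lambda_0$. Since $\rho$ can be taken arbitrarily small, $G\otimes U\subset N^k$.

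Now fix a small $\rho$ with $\|w\|_\rho<\infty$. The last two bounds give
\[
\|Tw'\|_{\rho'}\leqslant\frac{C_\rho}{\rho''-\rho'}\|w'\|_{\rho''}\qquad(w'\in\Lambda_0,\ \ \rho/2\leqslant\rho'<\rho''\leqslant\rho).
\]
Dividing $[\rho/2,\rho]$ into $n$ equal parts, we get $\|T^nw\|_{\rho/2}\leqslant(Cn)^n\|w\|_\rho$. By (\ref{expansion}), $w\in G\otimes U$. Since $N^k$ is the union of the spaces $\eta^j(N^k\cap\Lambda_0)$, we obtain $N^k=G\otimes U$. For the last description of $N^k$, note that modulo $\Lambda_0$ any element of $N^k$ agrees with one of $\C[\eta]U\subset N^k$.

Thus $\bigoplus_kN^k$ is a $G$-form of $\widehat N^{>0}$. It contains $pN$, which spans $\widehat N^{>0}$, so it is the $G$-span of $pN$. $\Box$
\end{Proof}

\begin{Proposition}\label{zeroG}
$\Hom\big(\MM_G^{(0,\infty)}(N),\MM_G^{(0,\infty)}(N')\big)=\bigoplus_{k>0}\Hom(N^k,N'^{\,k})$.
\end{Proposition}
\begin{Proof}
A map $\widehat N^{>0}\to\widehat N'^{\,>0}$ is a morphism of difference modules if and only if it is continuous and $R$-linear. By Lemma \ref{gevrey}, this means that it is a morphism of formal connections. Such a map preserves slopes, and it is defined over $G$ if and only if it sends each $N^k$ into $N'^{\,k}$. $\Box$
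\end{Proof}

\begin{Lemma}\label{cut}
The canonical isomorphism $\widehat N^{>0}\to\bigoplus_{k>0}\widehat{N[k]}{}^{>0}$ is defined over $G_\infty$.
\end{Lemma}
\begin{Proof}
{\it Step 1: a test for membership in $\MM^{(0,\infty)}_{G_\infty}(N)$.} Write $\nabla=-\eta=z\partial_z$, and let $\CT$ denote the constant term of a series in $z$. For $\lambda$ in the dual connection $N^\vee$ and $w\in\widehat N^{>0}$, put
\[
\ell_\lambda(w)=\sum_{n\in\mathbb Z}\CT\langle\lambda,\eta^nw\rangle\,\theta^{n+1}.
\]
This lies in $K_\theta$, because $\theta^nw\to0$. The map $\ell_\lambda$ is continuous and commutes with $\eta$, so it is $K_\theta$-linear. The $\ell_\lambda$ have no common non-zero null vector, so they span the dual space. Integration by parts gives
\begin{equation}\label{test}
\B\ell_\lambda(w)=\sum_{n\geqslant0}\CT\langle\nabla^n\lambda,w\rangle\,\frac{\xi^n}{n!}.
\end{equation}
If $Y$ is a fundamental matrix of horizontal sections of $N^\vee$, then
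\[
\lambda_\xi(z):=\sum_{n\geqslant0}\frac{\xi^n}{n!}\nabla^n\lambda(z)=Y(z)Y(ze^\xi)^{-1}\lambda(ze^\xi)
\]
is holomorphic for $0<|z|<\varepsilon_0e^{-|\xi|}$, with $\varepsilon_0$ small. For $v\in N$, integrating over small circles shows that $\CT\langle\lambda_\xi,v\rangle$ is entire in $\xi$. Moreover, $p_0v$ lies in a $\C[[z]]$-lattice of $\widehat N^0$ stable under $\eta$, and $\CT\langle\lambda,\cdot\rangle$ factors through a finite dimensional quotient of this lattice on which $\eta$ acts. So $\CT\langle\lambda,\eta^np_0v\rangle=O(C^n)$. Hence $\ell_\lambda(pN)\subset G_\infty$. Choosing a basis of $\widehat N^{>0}$ in $pN$ and a basis of its dual among the $\ell_\lambda$, we conclude that
\[
\MM^{(0,\infty)}_{G_\infty}(N)=\{w\mid\ell_\lambda(w)\in G_\infty\text{ for all }\lambda\in N^\vee\}.
\]

Now fix $k$. Let $f:\widehat N\to\widehat{N[k]}$ be $p_k$ followed by the canonical inclusion. Applying the test to $N[k]$, we must prove that
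\[
F(\xi)=\sum_{n\geqslant0}\CT\langle\nabla^n\lambda,fv\rangle\,\frac{\xi^n}{n!}
\]
is entire for all $v\in N$ and $\lambda\in N[k]^\vee$.

{\it Step 2: sectorial lifts of $f$.} We use the notation of Definition \ref{Nk}. Let $\LL^0$ be the graded piece of index $0$ of $\LL'$, and let $N_{\rm reg}$ be the regular connection with local system $\LL^0$. The splitting on $I_\alpha$ defines the following horizontal maps:
\begin{itemize}
\item the projection $g_\alpha:\LL\to\LL'$ onto the summands with $\deg q\leqslant k$;
\item the projection $f_\alpha:\LL\to\LL'$ onto those with $\deg q=k$;
\item the projection $r_\alpha:\LL\to\LL^0$ onto those with $\deg q<k$;
\item the inclusion $i_\alpha:\LL^0\to\LL'$.
\end{itemize}
Then $f_\alpha=g_\alpha-i_\alpha r_\alpha$.

We regard these maps as matrices in meromorphic bases, and we shrink the arcs slightly. A component from index $q$ to index $q'$ has size at most $e^{q'-q}$, up to powers of $z$. Choose $0<\kappa<k$ larger than all slopes of $N$ which are less than $k$. Then:
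\begin{itemize}
\item[(a)] $f_\alpha$ is asymptotic to $f$, $i_\alpha$ has moderate growth, and $r_\alpha=O(\exp|z|^{-\kappa})$.
\item[(b)] $g_\alpha-g_\beta$ is $k'$-flat for some $k'>k$.
\item[(c)] $i_\alpha-i_\beta$ and $r_\alpha-r_\beta$ are $k$-flat.
\end{itemize}
Item (a) follows from the description of the splittings in section 2. For (b), both maps restrict to the canonical projection on $\mathscr F$. So their difference only has components from $q$ to $\bar q'$ with $\deg q>k\geqslant\deg q'$ and $e^{q'-q}$ decaying. In the same way, $r_\alpha$ and $r_\beta$ agree on the $\LL_q^\alpha$ with $\deg q<k$, where both are induced by the passage to the graded piece. So their difference only has components from $q$ to $0$ with $\deg q\geqslant k$ and $e^{-q}$ decaying. Finally, $i_\alpha-i_\beta$ only has components from $0$ to $q$ with $\deg q=k$ and $e^q$ decaying.

{\it Step 3: constant terms as integrals.} Let $h=(h_\alpha)$ be holomorphic functions on the sectors, whose differences decay faster than all powers of $z$. Choose points $z_\alpha$ of small modulus $\varepsilon$, with fixed directions in $I_\alpha\cap I_{\alpha+1}$. Following Cauchy and Heine, put
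\[
\CT(h)=\frac1{2\pi i}\sum_\alpha\left(\int_{z_{\alpha-1}}^{z_\alpha}h_\alpha\frac{dz}z+\int_{z_\alpha}^0(h_\alpha-h_{\alpha+1})\frac{dz}z\right),
\]
where the paths are circular arcs and rays. By Cauchy's theorem this does not depend on $\varepsilon$. If the $h_\alpha$ have a common asymptotic expansion, letting $\varepsilon\to0$ shows that $\CT(h)$ is its constant term. With $\mu_\alpha=\lambda\circ i_\alpha$ and $u_\alpha=r_\alpha v$, we obtain
\begin{equation}\label{two}
\CT\langle\nabla^n\lambda,fv\rangle=\CT\langle\nabla^n\lambda,g_\alpha v\rangle-\CT\langle\nabla^n\mu_\alpha,u_\alpha\rangle .
\end{equation}

The slopes of $N[k]^\vee$ are at most $k$. So, if $e$ is a cyclic vector of this connection, the matrix of $\nabla$ in the basis $(z^{ik}\eta^ie)_i$ is $O(|z|^{-k})$. Gronwall's lemma gives $\lambda_\xi=O(\exp(C_\rho|z|^{-k}))$ for $|\xi|\leqslant\rho$. By (b), the integrals defining $\CT\langle\lambda_\xi,g_\alpha v\rangle$ converge uniformly for $|\xi|\leqslant\rho$, provided that $\varepsilon<\varepsilon_0e^{-\rho}$. Thus the first term of (\ref{two}) contributes an entire function to $F$.

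For the second term, choose a basis of $N_{\rm reg}^\vee$ in which $\nabla=z\partial_z+A$ with $A$ constant. By (a), (c) and the Ramis--Sibuya theorem, the $\mu_\alpha$ have an expansion $\sum b_jz^j$ with $|b_j|\leqslant C^jj^{j/k}$ for $j\geqslant1$. Put $c_j=\CT(z^ju_\alpha)$. Taking $\varepsilon=j^{-1/\kappa}$, we get $|c_j|\leqslant C^jj^{-j/\kappa}$ for large $j$. We claim that
\[
\CT\langle\mu_\alpha,u_\alpha\rangle=\sum_j\langle b_j,c_j\rangle .
\]
Indeed, let $\mu_\alpha^J=\mu_\alpha-\sum_{j<J}b_jz^j$, and compute $\CT\langle\mu^J_\alpha,u_\alpha\rangle$ with $\varepsilon=J^{-1/\kappa}$. The integrals over the arcs are $O(C^JJ^{J/k-J/\kappa})$, and so are the integrals of $\langle\mu^J_{\alpha+1},u_\alpha-u_{\alpha+1}\rangle$ over the rays. The remaining integrand $\langle\mu_\alpha-\mu_{\alpha+1},u_\alpha\rangle$ is $k$-flat and independent of $J$, and the rays shrink to a point. So everything tends to zero, which proves the claim.

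The same argument applies to $\nabla^n\mu_\alpha$, whose coefficients are $(j+A)^nb_j$. Hence the second term of (\ref{two}) contributes $-\sum_j\langle e^{\xi(j+A)}b_j,c_j\rangle$ to $F$. Since $\kappa<k$, this series converges absolutely for all $\xi$, and $F$ is entire. $\Box$
\end{Proof}

\begin{Proposition}\label{zeroL}
$\Hom\big(\MM_{G_\infty}^{(0,\infty)}(N),\MM_{G_\infty}^{(0,\infty)}(N')\big)=\bigoplus_{k>0}\bHom(N[k],N'[k])$.
\end{Proposition}
\begin{Proof}
Morphisms preserve slopes. So, by Lemma \ref{cut}, we may assume that the slopes of $N$ and $N'$ lie in $\{0,k\}$. Let $\M,\M'$ be their Birkhoff extensions. Then $\widehat V=\widehat V_0$ and $\widehat V'=\widehat V'_0$. These modules are pure of the same slope, by Lemma \ref{gevrey}. By Corollary \ref{rigid} and Lemma \ref{rational}, the morphisms defined over $G_\infty$ form the space $\bHom(\M,\M')$.

Connections on $\C^*$ which are regular at $\infty$ form a Serre subcategory of the holonomic $R$-modules. It contains the negligible modules, and these correspond to the regular germs under Birkhoff's equivalence. Hence $\bHom(\M,\M')=\bHom(N,N')$. $\Box$
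\end{Proof}

\vs

{\bf 5. Optimal stationary phase for the Mellin transform.}

We can now prove the two theorems of the introduction.

{\it Proof of Theorem A.} Items i) and ii) are Corollary \ref{forms}. For iii), observe that a morphism $\MM(R/RP)_K\to(K,\phi)$ is the same as a solution $y\in K$ of $Py=0$.

Consider first
\[
\M=\frac R{R\,(z-1)\eta(z-2)}\oplus\frac R{R\,\eta},\qquad
\M'=\frac R{R\,(z-1)\eta}\oplus\frac R{R\,\eta(z-2)} .
\]
At each point of $\C\cup\{\infty\}$, at least one of $z-1$ and $z-2$ is invertible in the local ring of operators. So $\M$ and $\M'$ have isomorphic germs everywhere.

The series $\theta$ is a solution of $(z-1)\eta$, so $\MM(\M')_K$ has a non-zero morphism to $(K,\phi)$. If $\MM(\M)_K\cong\MM(\M')_K$, there is therefore a non-zero $y\in K$ with $(\phi-1)\eta(\phi-2)y=0$. The kernel of $\phi-1$ is $\C$, and $\phi-2$ is injective. After scaling $y$ we thus have
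\[
(\phi-2)y=\theta,\qquad \B y=\frac1{e^{-\xi}-2}.
\]
This function has a single pole of smallest modulus, the simple pole $-\log2$. So the coefficients of $y$ satisfy $|a_n|^{1/n}\geqslant cn$ for all large $n$, with $c>0$. Since $y\in\mathcal C$, we get $\mathcal C\supset G$.

Next take $\M=R/R(z-1)(\eta-z^{-1})$. It has the submodule $R/R(z-1)$, whose transform is $(K,\phi)$. The quotient $R/R(\eta-z^{-1})$ has no singular point in $\C^*$. So this submodule accounts for all of $\widehat V_{\md}$. If ii) holds over $K$, then $\pi_{\md}$ is a non-zero morphism $\MM(\M)_K\to(K,\phi)$. We obtain a non-zero $y\in K$ with $(\eta-\phi^{-1})y\in\C$. Such a $y$ cannot be a polynomial in $\eta$, and $(\partial_\xi-e^\xi)\B y=0$. After scaling,
\[
\B y=\exp(e^\xi),\qquad a_{n+1}=\sum_{j\geqslant0}\frac{j^n}{j!}.
\]
The term $j=\lceil n/\log n\rceil$ shows that $|a_n|^{1/n}\geqslant cn/\log n$ for all large $n$. Hence $\mathcal C\supset L$. $\Box$

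{\it Proof of Theorem B.} The space $H_K$ consists of the formal morphisms $\widehat V\to\widehat V'$ which are defined over $K$. They preserve the decompositions of Corollary \ref{forms}. So i) follows from Propositions \ref{point} and \ref{zeroG}. If $L\subset K\subset G_\infty$, then $H_K=H_{G_\infty}$ by Corollary \ref{rigid}, and ii) follows from Propositions \ref{entire} and \ref{zeroL}. Item iii) follows from Corollary \ref{rigid} and Lemma \ref{rational}.

In every case the identification sends an element of the right hand side to the formal morphism it induces. It is therefore compatible with composition. $\Box$

For a given module, we obtain the following criteria.

\begin{Corollary}\label{each}
Let $\M$ be a holonomic $R$-module.
\begin{enumerate}
\item The projectors $\pi_\star$ are all defined over $G_r$ if and only if the following holds for every closed disc $\Delta$ of diameter less than $r$: modulo negligible modules, $\M(\Delta)$ is a direct sum $\bigoplus_sN_s$, where $N_s$ is singular only at points $t$ with $e^{-t}=s$. This is always the case for
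\[
r=\min\{\,|\omega|\ \mid\ e^\omega=s/s'\text{ for some }s\neq s'\text{ in }S(\M)\,\}.
\]
\item Let $K\subset L^\circ$, for instance $K=\C(\{\theta\})$. The projectors are all defined over $K$ if and only if, modulo negligible modules, $\M$ is a direct sum of modules with at most one non-zero local transform each. In particular, the stationary phase decomposition diverges for every simple module with at least two non-zero local transforms.
\end{enumerate}
\end{Corollary}
\begin{Proof}
The projectors $\pi_0$ and $\pi_\infty$ are defined over $L\subset G_r$. By Proposition \ref{radius}, the $\pi_s$ are defined over $G_r$ if and only if they are realized on the discs in question. By uniqueness, their realizations are orthogonal idempotents with sum $1$. Giving them amounts to giving a decomposition as stated. For the displayed value of $r$, such a disc meets the inverse image of at most one point of $S(\M)$. Item ii) follows in the same way from Theorem B, iii). $\Box$
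\end{Proof}

\begin{Remark}
The value of $r$ in Corollary \ref{each} cannot be increased in general. For the first example in the proof of Theorem A it equals $\log2$, which is the radius of convergence of $\B y$.

For finite $r$, we have described the morphisms over $G_r$ only between the middle summands. At $0$ and $\infty$ they form a space lying between those of Propositions \ref{zeroL} and \ref{zeroG}, which we have not computed. Nor have we computed the Stokes structure of $\MM(\M)_{\C(\{\theta\})}$ in the sense of \cite{Sh2}. By Theorem B, iii) and the main theorem of \cite{Sh2}, this Stokes structure determines $\M$ up to negligible modules.
\end{Remark}

\end{document}
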